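\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem*}{Main theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Diff}{\mathrm{Diff}_{\mu}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\len}{\mathcal{L}}
\DeclareMathOperator{\sgn}{sgn}


\begin{document}

\title{Geodesics without cut points on area-preserving diffeomorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the exact distance, in the kinetic energy metric, between any two twist maps of a disc or an annulus. Every circular Euler flow is, for all time, the unique shortest path in its homotopy class, and it has a cut point if and only if its angular momentum is nonzero. On any compact planar domain or flat torus, we show that the area-preserving diffeomorphism group contains an isometric copy of an infinite-dimensional Euclidean space, as well as nonsteady Euler flows that minimize length forever. The proofs rest on a sharp inequality between kinetic energy and the winding numbers of pairs of particles. On an arbitrary closed oriented surface, we obtain infinite-dimensional flats with distortion as close to one as desired. Finally, we show that an arbitrarily small rotation-invariant change of the kinetic energy metric of the round sphere produces a geodesic without conjugate points.
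\end{abstract}

\maketitle

\textbf{MSC2020:} 58D05, 35Q31, 53C22, 53C65
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A geodesic is a shortest path for a while, and deciding for how long is a global problem. The absence of conjugate points only excludes nearby competitors, whereas the absence of cut points excludes all of them and determines the distance function. For an ideal fluid, whose motions are the geodesics of the group $\Diff(M)$ of volume-preserving diffeomorphisms with the kinetic energy metric \cite{Arnold}, this is the question of whether a given flow really has least action.

In several settings every geodesic eventually fails. Le Brigant, Lichtenfelz and Preston \cite{LLP} proved that on a compact semisimple Lie group with a one-sided invariant metric, all geodesics have conjugate points. This covers Zeitlin's model of spherical hydrodynamics, and they asked whether it remains true on $\Diff(S^2)$. For a fluid in a three-dimensional cube, Shnirelman \cite{Shn1,Shn2} showed that the diameter is finite, so that no long geodesic is minimizing.

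In two dimensions the diameter is infinite \cite{ER,BS}, and one can hope for flows that minimize forever. The known tools fall into two groups. Brenier's criterion \cite{Brenier}, recently used by Drivas, Heslin and Misio{\l}ek \cite{DHM} to prove that small normal neighborhoods are convex, is exact, but for a flow that rotates about a point it applies only for a bounded time. Estimates based on the braiding of particles \cite{GL,BG,Br,BS,BMS} hold at all scales and give quasi-isometric embeddings of finite-dimensional vector spaces and of other groups, but they lose multiplicative constants. To our knowledge, minimality for all time has been available only when a linear invariant suffices, as for shear flows and, within its homotopy class, rigid rotation.

In this paper, we prove a braiding estimate that loses nothing. It is an equality on every circular flow, with no assumption on the sign, the monotonicity or the stability of the velocity profile.

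\subsection{Main result}

Let $M\subset\R^2$ be a closed round disc or annulus centered at the origin. A smooth radial function $\theta$ on $M$ defines the twist map $\tau_\theta(re^{i\varphi})=re^{i(\varphi+\theta(r))}$. The path $t\mapsto\tau_{t\theta}$ is the circular Euler flow with velocity $\theta(|x|)\,x^\perp$. Its squared speed and its angular momentum are
$$\|\theta\|^2=\int_M |x|^2\theta^2\,dx,\qquad L(\theta)=\int_M|x|^2\theta\,dx .$$

\begin{maintheorem*}
The distance in $\Diff(M)$ between two twist maps is
$$d(\tau_\theta,\tau_{\theta'})=\min_{k\in\Z}\|\theta-\theta'+2\pi k\|.$$
Up to reparametrization, the shortest paths from $\id$ to $\tau_\theta$ are exactly the circular flows $t\mapsto\tau_{t(\theta+2\pi k)}$ for which $\|\theta+2\pi k\|$ is minimal. Moreover, every segment of a circular flow is the unique shortest path in its homotopy class with fixed endpoints.
\end{maintheorem*}

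Circular flows were known to have no conjugate points \cite{Preston}, and rigid rotation was known to have a cut point nonetheless \cite{DMSY}. We can now locate all their cut points.

\begin{corollary*}
The cut time of a nonconstant circular flow $t\mapsto\tau_{t\theta}$ is $\pi I/|L(\theta)|$, where $I=\int_M|x|^2dx$. In particular, the flow minimizes length between any two of its points if and only if its angular momentum is zero.
\end{corollary*}

\subsection{Other results}

The method does not require the domain to be symmetric or the flow to be steady.
\begin{itemize}
\item For every compact planar domain and every flat torus, $\Diff(M)$ contains a subgroup isometric to an infinite-dimensional inner product space. It also contains nonsteady, quasi-periodic Euler flows that minimize for all time (Theorem~\ref{thm:lines}).
\item For every closed oriented Riemannian surface and every $\varepsilon>0$, there is such a subgroup on which distances are Euclidean up to a factor $1\pm\varepsilon$ (Theorem~\ref{thm:closed}). On the round sphere its one-parameter subgroups are Euler flows.
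\item On the round sphere, lowering a single eigenvalue of the inertia operator from $N(N+1)$ to $N(N+1)-2$ produces a geodesic with no conjugate points (Proposition~\ref{prop:sphere}). Thus the question of \cite{LLP} has a negative answer for rotation-invariant metrics arbitrarily close to the kinetic energy metric. We do not settle it for the kinetic energy metric itself.
\end{itemize}

\subsection{Outline of the paper}
Section~\ref{sec:background} fixes the setting and recalls the existing criteria for minimality. Section~\ref{sec:flat} proves the sharp inequality and the exact results on flat domains. Section~\ref{sec:curved} treats curved surfaces.

\begin{table}[ht]
\begin{tabular}{r|l}
\hline
$\len(\eta)$ and $d$ & length of a path and distance in $\Diff(M)$\\
$\tau_\theta$ and $L(\theta)$ & twist map and angular momentum of the profile $\theta$\\
$x^\perp$ and $K(x)$ & rotation of $x$ by $\pi/2$, and the kernel $x^\perp/|x|^2$\\
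$w_\eta(x,y)$ & winding angle of two particles along $\eta$\\
$W$ and $\|W\|$ & isosceles kernel and its $L^2$ norm in both variables\\
$V_W$ & vector field generated by $W$\\
\hline
\end{tabular}
\caption{Notation.}
\end{table}

\section{Background}\label{sec:background}

\subsection{The kinetic energy metric}
Let $M$ be a compact connected oriented Riemannian surface, possibly with smooth boundary, and let $\Diff(M)$ be the identity component of its group of area-preserving diffeomorphisms. The length of a path $\eta_t$, $0\le t\le1$, is
$$\len(\eta)=\int_0^1\|\dot\eta_t\|_{L^2(M)}\,dt=\int_0^1\|u_t\|_{L^2(M)}\,dt,\qquad u_t=\dot\eta_t\circ\eta_t^{-1},$$
and the right-invariant distance $d$ is the infimum of lengths. Our lower bounds hold for all piecewise $C^1$ paths of $C^1$ diffeomorphisms, so it makes no difference whether one works with smooth maps or with Sobolev maps of class $H^s$, $s>2$.

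A smooth path is a geodesic exactly when $u_t$ solves the incompressible Euler equations \cite{Arnold}. The \emph{cut time} of a geodesic $\gamma$ is the supremum of those $T$ for which $\gamma|_{[0,T]}$ is a shortest path. We call $\gamma$ a \emph{line} if all of its segments are shortest paths.

\subsection{Winding numbers}\label{sec:winding}
By a \emph{motion} we mean a jointly measurable family $\eta_t$, $0\le t\le 1$, of area-preserving Borel bijections of $\R^2$, with $\eta_0=\id$, whose trajectories are piecewise $C^1$ with uniformly bounded speed. A path starting at $\id$ in the group of a planar domain gives a motion when extended by the identity. On a flat torus it gives a motion when lifted.

Let $K(x)=x^\perp/|x|^2$. For $x\ne y$, the total change in the argument of $\eta_t(x)-\eta_t(y)$ is
\begin{equation}\label{eq:winding}
w_\eta(x,y)=\int_0^1K\big(\eta_t(x)-\eta_t(y)\big)\cdot\big(\dot\eta_t(x)-\dot\eta_t(y)\big)\,dt .
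\end{equation}
Suppose that two paths $\eta,\gamma$ on a planar domain $M$ start at $\id$ and have the same endpoint. Then $w_\eta-w_\gamma$ is continuous with values in $2\pi\Z$ on the connected set of pairs of distinct points of $M$. Hence on this set
\begin{equation}\label{eq:constant}
w_\eta-w_\gamma=2\pi k\qquad\text{for a single }k\in\Z,
\end{equation}
and $k=0$ if the paths are homotopic. The same holds for lifts from a flat torus, whose endpoints differ by a translation.

\subsection{Known criteria for minimality}
Brenier \cite{Brenier} showed that an Euler flow on a convex domain, with pressure $p$, minimizes on $[0,T]$ if $T^2\nabla^2p<\pi^2$. A circular flow on the disc has $\nabla^2p(0)=\theta(0)^2\,\id$, so this says nothing past time $\pi/|\theta(0)|$.

The use of winding numbers was proposed by Shnirelman \cite{Shn2}. Gambaudo and Lagrange \cite{GL} bounded the average of $w_\eta$ by a multiple of $\len(\eta)$ using H\"older's inequality, and Berger \cite{Berger} gave a related bound for braided magnetic fields. We follow this approach, but we weight each pair of particles separately and keep the cancellations in \eqref{eq:winding}.

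\section{Flat domains}\label{sec:flat}

\subsection{Main theorem}

We first single out the admissible weights. An \emph{isosceles kernel} is a bounded symmetric Borel function $W(x,y)$ with bounded support such that, for any three distinct points,
$$\text{at least two of the numbers }W(x,y),\ W(y,z),\ W(x,z)\text{ are equal.}$$
The condition does not involve the geometry, so it is preserved when $W$ is transported by a motion. It is also preserved when $W$ is multiplied by the indicator function of a set $Q\times Q$. Define
$$V_W(x)=\int_{\R^2}W(x,y)\,K(x-y)\,dy .$$

\begin{lemma}\label{lem:key}
Every isosceles kernel on $\R^2$ satisfies $\|V_W\|_{L^2}^2\le\frac{\pi}{2}\|W\|^2$.
\end{lemma}

\begin{proof}
Let $e_\alpha=(\cos\alpha,\sin\alpha)$ and write $y=x-te_\alpha$ with $0\le\alpha<\pi$ and $t\in\R$. Then $dy=|t|\,dt\,d\alpha$ and $K(x-y)=e_\alpha^\perp/t$, so
$$V_W(x)=\int_0^\pi v_\alpha(x)\,e_\alpha^\perp\,d\alpha,\qquad v_\alpha(x)=\int_\R W(x,x-te_\alpha)\sgn(t)\,dt .$$
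For every unit vector $n$ we have $\int_0^\pi(n\cdot e_\alpha^\perp)^2d\alpha=\pi/2$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{eq:bessel}
|V_W(x)|^2\le\frac\pi2\int_0^\pi v_\alpha(x)^2\,d\alpha .
\end{equation}

Fix a straight line with direction $e_\alpha$, parametrized by arclength $s$. On it, $v_\alpha(s)=\int W(s,s')\sgn(s-s')\,ds'$. We expand the square, order the three points as $s_1<s_2<s_3$, and write $W_{ij}=W(s_i,s_j)$. This gives
$$\int v_\alpha(s)^2\,ds=2\iiint_{s_1<s_2<s_3}\big(W_{12}W_{13}-W_{12}W_{23}+W_{13}W_{23}\big).$$
Since the distance between two points is the measure of the set of points between them, we also have
$$\iint W(s,s')^2\,|s-s'|\,ds\,ds'=2\iiint_{s_1<s_2<s_3}W_{13}^2 .$$
Subtracting,
\begin{equation}\label{eq:three}
\iint W(s,s')^2|s-s'|\,ds\,ds'-\int v_\alpha(s)^2\,ds=2\iiint_{s_1<s_2<s_3}(W_{13}-W_{12})(W_{13}-W_{23}).
\end{equation}
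Because $W$ is isosceles, the last integrand is either zero or a square. Integrating \eqref{eq:three} over all lines with direction $e_\alpha$, and then over $\alpha$, we find
$$\int_0^\pi\!\!\int_{\R^2}v_\alpha^2\,dx\,d\alpha\le\int_0^\pi\!\!\int_{\R^2}\!\int_\R W(x,x-te_\alpha)^2\,|t|\,dt\,dx\,d\alpha=\|W\|^2 .$$
Together with \eqref{eq:bessel}, this proves the lemma.
\end{proof}

The last change of variables is the classical Blaschke--Petkantschin formula \cite{Santalo}. Symmetrizing over triples of points is familiar from Melnikov's work on the Cauchy kernel \cite{Melnikov}; here it is done one line at a time.

The lemma is sharp on a large family. Let $\theta$ be a bounded Borel function on $[0,\infty)$ with bounded support, and put
$$W_\theta(x,y)=\theta\big(\max(|x|,|y|)\big),\qquad u_\theta(x)=\theta(|x|)\,x^\perp .$$
This kernel is isosceles, since the two pairs containing an outermost point of a triple have the same value. The mean of $K(x-y)$ over the circle $|y|=\rho$ equals $K(x)$ for $\rho<|x|$ and vanishes for $\rho>|x|$. This and a direct integration give
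\begin{equation}\label{eq:radial}
V_{W_\theta}=\pi u_\theta,\qquad\|W_\theta\|^2=2\pi\|u_\theta\|_{L^2}^2,\qquad\iint W_\theta=2\pi\int|x|^2\theta\,dx .
\end{equation}

Now let $W\neq 0$ be an isosceles kernel vanishing outside $E\times E$, where $E$ is bounded, and set $\len_E(\eta)=\int_0^1\|\dot\eta_t\|_{L^2(E)}dt$. We say that $W$ \emph{calibrates} a motion $\gamma$ if, for all $t$,
\begin{equation}\label{eq:calibrated}
\dot\gamma_t(x)=\frac1\pi\int W(x,y)\,K\big(\gamma_t(x)-\gamma_t(y)\big)\,dy\quad\text{a.e. on }E,\qquad 2\pi\|\dot\gamma_t\|_{L^2(E)}^2=\|W\|^2 .
\end{equation}
The flow of $u_\theta$ preserves $W_\theta$, so by \eqref{eq:radial} it is calibrated by $W_\theta$.

\begin{proposition}\label{prop:calibration}
Every motion $\eta$ satisfies
\begin{equation}\label{eq:sharp}
\iint W\,w_\eta\le\sqrt{2\pi}\,\|W\|\,\len_E(\eta).
\end{equation}
Suppose that $W$ calibrates $\gamma$ and that $\iint Ww_\eta=\iint Ww_\gamma$. Then $\len_E(\eta)\ge\len_E(\gamma)$, with equality only if $\eta$ agrees almost everywhere on $E$ with a reparametrization of $\gamma$.
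\end{proposition}

\begin{proof}
Let $u_t=\dot\eta_t\circ\eta_t^{-1}$ and $W_t(x,y)=W(\eta_t^{-1}x,\eta_t^{-1}y)$. Then $W_t$ is isosceles, $\|W_t\|=\|W\|$, and $V_{W_t}$ vanishes outside $\eta_t(E)$. Since $K$ is odd and locally integrable and $W$ is symmetric, \eqref{eq:winding} gives
\begin{equation}\label{eq:rate}
\iint W\,w_\eta=2\int_0^1\langle u_t,V_{W_t}\rangle_{L^2}\,dt .
\end{equation}
Inequality \eqref{eq:sharp} follows from Lemma~\ref{lem:key}. For $\gamma$, both sides of \eqref{eq:sharp} equal $\|W\|^2$ by \eqref{eq:calibrated}. Hence $\len_E(\eta)\ge\len_E(\gamma)$.

Suppose that equality holds, and put $\lambda(t)=\|\dot\eta_t\|_{L^2(E)}/\len_E(\gamma)$. Equality in the estimate of \eqref{eq:rate} forces $\pi u_t=\lambda(t)V_{W_t}$ on $\eta_t(E)$ for almost every $t$. Let $\zeta_t=\gamma_{\sigma(t)}$, where $\sigma(t)=\int_0^t\lambda$. Then $\eta$ and $\zeta$ both solve the first equation of \eqref{eq:calibrated} with its right side multiplied by $\lambda(t)$.

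We conclude as in the standard proof of uniqueness for bounded vorticity. Let $\delta(t)=\|\eta_t-\zeta_t\|_{L^\infty(E)}$. For $x,y\in E$, write $a=\eta_t(x)-\eta_t(y)$ and $b=\zeta_t(x)-\zeta_t(y)$, so that $|a-b|\le2\delta$ almost everywhere. Where $|a|\le4\delta$ we have $|b|\le6\delta$, and by area preservation the integral of $|K(a)|+|K(b)|$ over these $y$ is $O(\delta)$. Elsewhere
$$|K(a)-K(b)|=\frac{|a-b|}{|a||b|}\le\frac{4\delta}{|a|^2}.$$
It follows that $\delta(t)\le C\int_0^t\lambda\,\delta\,(1+|\log\delta|)$, and Osgood's lemma gives $\delta\equiv0$.
\end{proof}

\begin{proof}[Proof of the Main theorem]
By right-invariance we may take $\theta'=0$. Let $\eta$ be any path from $\id$ to $\tau_\theta$, and let $k$ be given by \eqref{eq:constant} for the reference path $t\mapsto\tau_{t\theta}$. Put $\vartheta=\theta+2\pi k$ and $\gamma_t=\tau_{t\vartheta}$. A full rotation adds $2\pi$ to every winding angle, so $w_\eta=w_\gamma$ for all pairs in $M$.

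Let $E$ be the disc bounded by the outer circle of $M$. If $M$ is an annulus, we must also compare windings with the points of the hole $H=E\setminus M$, which do not move. Both windings vanish on $H\times H$, and their difference is constant on the connected set $M\times H$. Take $x$ on the outer circle and $y$ on the inner circle. Then $w_\eta(x,y)-w_\eta(x,0)$ is the change in the argument of $1-\eta_t(y)/\eta_t(x)$, in complex notation. This number stays in the right half-plane, so the change depends only on the endpoint of $\eta$. The constant is therefore zero, and in both cases $w_\eta=w_\gamma$ on $E\times E$.

Assume $\vartheta\not\equiv0$, the other case being trivial, and extend $\vartheta$ by zero outside $M$. Proposition~\ref{prop:calibration} with $W=W_\vartheta$ gives
$$\len(\eta)\ge\len(\gamma)=\|\theta+2\pi k\|,$$
with equality only if $\eta$ is a reparametrization of $\gamma$. Each of these values is the length of a circular flow ending at $\tau_\theta$, which proves the first two assertions. The last one follows because $k=0$ when $\eta$ is homotopic to $t\mapsto\tau_{t\theta}$.
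\end{proof}

\begin{proof}[Proof of the Corollary]
We have $\|t\theta+2\pi k\|^2-\|t\theta\|^2=4\pi k\big(tL(\theta)+\pi kI\big)$. For $t\ge 0$, this is nonnegative for all $k\in\Z$ if and only if $t|L(\theta)|\le\pi I$.
\end{proof}

\begin{example}
For rigid rotation, $\theta=1$ and the cut time is $\pi$, as expected. For $\theta=3r^2-2$ on the unit disc, $L(\theta)=0$ and $\|\theta\|^2=\pi/4$. Hence
$$d(\tau_{s\theta},\tau_{t\theta})=\tfrac{\sqrt\pi}{2}\,|t-s|\qquad\text{for all }s,t\in\R,$$
although Brenier's criterion has already failed when $|t-s|=\pi/2$.
\end{example}

\begin{remark}
Inequality \eqref{eq:sharp} applies to arbitrary flows. Taking $W$ to be the indicator function of $E\times E$ shows that the mean winding angle of the pairs in any bounded set $E$ is at most $\sqrt{2\pi}\,\len_E(\eta)/|E|$ in absolute value. This is a Gambaudo--Lagrange estimate with the optimal constant.
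\end{remark}

\subsection{Nonsteady flows and general domains}

Let $M$ be a compact planar domain or a flat torus. A \emph{vortex system} consists of embedded round discs $B_1,\dots,B_n\subset M$ with centers $c_j$, and smooth functions $\theta_j(|x-c_j|)$ supported in their interiors. We require, for $i<j$, that
$$\text{either}\quad B_i\cap B_j=\emptyset,\qquad\text{or}\quad B_j\subset B_i\ \text{ and }\ \theta_i\text{ is constant on }B_j .$$
Let $\tau_j^t$ be the twist by $t\theta_j$ about $c_j$, let $L_j$ be the angular momentum of $\theta_j$ about $c_j$, and set
$$\gamma_t=\tau_1^t\circ\cdots\circ\tau_n^t .$$
Each vortex is carried rigidly by those that contain it. When inner vortices are off-center and the surrounding rates of rotation are nonzero, the velocity is nonsteady and quasi-periodic, and any number of frequencies can occur. This way of building Euler flows goes back to Crouseilles and Faou \cite{CF}.

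\begin{theorem}\label{thm:lines}
If $\sum_jL_j=0$, then $\gamma$ is a line in $\Diff(M)$. In particular, for any embedded round disc $B\subset M$, the profiles supported in its interior with $L(\theta)=0$ satisfy
$$d(\tau_\theta,\tau_{\theta'})=\|\theta-\theta'\| .$$
\end{theorem}

\begin{proof}
First let $M$ be planar. Let $W_j$ and $u_j$ be the kernel and vector field of $\theta_j$, centered at $c_j$. Put $W=\sum_jW_j$ and $E=\bigcup_jB_j$. The definition of a vortex system implies that
\begin{equation}\label{eq:blind}
\text{for $i<j$ and every $z$, the function $x\mapsto W_i(x,z)$ is constant on $B_j$.}
\end{equation}

We check by induction on $n$ that $W$ is isosceles. If at most one point of a triple lies in $B_n$, then $W_n$ vanishes on its three pairs. If exactly two points $x,y$ lie in $B_n$ and $z$ is the third, then $W(x,z)=W(y,z)$ by \eqref{eq:blind}. If all three lie in $B_n$, then $W-W_n$ is constant on the three pairs and $W_n$ is isosceles.

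Next, suppose that $i<j$, $B_j\subset B_i$, and $\theta_i=a$ on $B_j$. Then $\iint W_iW_j=2\pi aL_j$ and $\langle u_i,u_j\rangle=aL_j$. Both quantities vanish for disjoint discs. With \eqref{eq:radial} this yields
\begin{equation}\label{eq:system}
V_W=\pi\sum_ju_j,\qquad\|W\|^2=2\pi\Big\|\sum_ju_j\Big\|_{L^2}^2,\qquad\iint W=2\pi\sum_jL_j=0 .
\end{equation}

The kernel $W_j$ is invariant under $\tau_l^t$ for $l\ge j$, by \eqref{eq:blind}, and $\tau_1^t\circ\cdots\circ\tau_{j-1}^t$ is a rigid motion on $B_j$. Thus at time $t$ the moved discs and profiles again form a vortex system. Its kernel is the transport of $W$ by $\gamma_t$, and the sum of its vector fields is $\dot\gamma_t\circ\gamma_t^{-1}$. Applying \eqref{eq:system} to the moved system shows that $W$ calibrates $\gamma$.

If $\eta$ is any path from $\id$ to $\gamma_1$, then \eqref{eq:constant} and $\iint W=0$ give $\iint Ww_\eta=\iint Ww_\gamma$. Hence $\len(\eta)\ge\len_E(\eta)\ge\len_E(\gamma)=\len(\gamma)$. Any other segment of $\gamma$ reduces to this one by starting from the moved system and rescaling the profiles. The distance formula is the case $n=1$, together with right-invariance.

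On a torus, lift each outermost disc once, with the discs it contains, and apply the same argument to the lifted paths. The set $E$ projects injectively to $M$, so $\len_E$ of the lift of $\eta$ is still at most $\len(\eta)$.
\end{proof}

\section{Techniques for curved surfaces}\label{sec:curved}

In Section~\ref{sec:closed} we localize Lemma~\ref{lem:key} to an arbitrary closed surface, at the price of an error that is small for small vortices. In Section~\ref{sec:round} we return to conjugate points on the round sphere.

\subsection{Closed surfaces}\label{sec:closed}

Let $M$ be a closed oriented Riemannian surface. Choose an area- and orientation-preserving chart $\Phi$ from a neighborhood of $0\in\R^2$ into $M$, whose differential at $0$ is an isometry. Let $\mathcal H_\rho$ be the space of smooth radial profiles compactly supported in $\{|x|<\rho\}$ with $L(\theta)=0$, equipped with the Euclidean norm $\|\theta\|$. For small $\rho$, the chart $\Phi$ lets us regard the twists $\tau_\theta$, $\theta\in\mathcal H_\rho$, as elements of $\Diff(M)$.

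\begin{theorem}\label{thm:closed}
For every $\varepsilon>0$ there is $\rho>0$ such that
$$(1-\varepsilon)\|\theta-\theta'\|\le d(\tau_\theta,\tau_{\theta'})\le(1+\varepsilon)\|\theta-\theta'\|\qquad\text{for all }\theta,\theta'\in\mathcal H_\rho .$$
\end{theorem}

A competing path may stretch the support of the twist across all of $M$, so only its area remains small. We therefore need an error term that depends on the area alone.

By uniformization, the universal cover $S$ of $M$ is conformally $\C$, the unit disc, or the Riemann sphere. Let $\chi(x,y)$ be $|x-y|$ in the first two cases and the chordal distance in the third. Using the metric lifted from $M$, define
$$K(x,y)=\big(\nabla_x\log\chi(x,y)\big)^\perp\in T_xS .$$
This kernel has two properties, with constants uniform on $S$.
\begin{enumerate}
\item[(K1)] For each $r>0$, the kernel $K$ is bounded on the pairs at distance at least $r$.
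\item[(K2)] A ball of fixed radius about any $q\in S$ has a holomorphic coordinate in which the metric is $\lambda^2|dz|^2$, with $\lambda(q)=1$ and $|\nabla\log\lambda|\le C$, and in which $K(x,y)=\lambda(x)^{-2}K(x-y)+O(1)$.
\end{enumerate}
On the sphere, both follow from compactness, using a rescaled stereographic coordinate centered at $q$. When $S\subset\C$, the conformal factor is the Euclidean or Poincar\'e factor times a smooth positive function on $M$, so an affine rescaling at $q$ gives (K2). The same rescaling at $x$ shows that $|K(x,y)|=1/|x-y|$ in a coordinate in which the ball of radius $r$ about $x$ contains a Euclidean disc of fixed size. This gives (K1).

\begin{lemma}\label{lem:local}
For every $\varepsilon>0$ there is $C_\varepsilon$ with the following property. If $W$ is an isosceles kernel on $S$ vanishing outside $E\times E$, then $V(x)=\int_SW(x,y)K(x,y)\,dy$ satisfies
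$$\|V\|_{L^2}\le\Big((1+\varepsilon)\sqrt{\pi/2}+C_\varepsilon|E|^{1/2}\Big)\|W\| .$$
\end{lemma}

\begin{proof}
Put $m(x)=\int|W(x,y)|\,dy$, so that $\|m\|_{L^2}\le|E|^{1/2}\|W\|$. Fix a small $\delta>0$. For $q\in S$, let $Q$ and $Q'$ be the balls about $q$ of radii $\delta$ and $\delta-\delta^2$. In the coordinate of (K2), let $V_Q$ be the planar field generated by the isosceles kernel $W\mathbf 1_{Q\times Q}$.

The Riemannian area element is $\lambda(y)^2$ times the Euclidean one, and $\lambda(y)^2/\lambda(x)^2=1+O(|x-y|)$. Using (K2) for $y\in Q$ and (K1) for $y\notin Q$, we get $|V-V_Q|\le C_\delta m$ on $Q'$. Since $\lambda=1+O(\delta)$ on $Q$, Lemma~\ref{lem:key} gives
$$\|V\|_{L^2(Q')}\le(1+C\delta)\sqrt{\pi/2}\,\|W\|_{L^2(Q\times S)}+C_\delta\|m\|_{L^2(Q)} .$$
Now take the $L^2$ norm in $q$. All balls of radius $\delta$ or $\delta-\delta^2$ have area $\pi\delta^2(1+O(\delta))$, so Fubini's theorem gives the claim once $\delta$ is small enough.
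\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
We may take $\theta'=0$. For small $\rho$, the upper bound is given by the path $t\mapsto\tau_{t\theta}$. For the lower bound, let $B\subset S$ be one lift of $\Phi(\{|x|<\rho\})$, and transfer $W_\theta$ to a kernel $W$ supported in $B\times B$. Then $\|W\|=\sqrt{2\pi}\,\|\theta\|$ and $\iint W=0$. For a path $\eta$ starting at $\id$, lifted to $S$, set
$$w_\eta(x,y)=\int_0^1\big\langle K(\eta_tx,\eta_ty),\dot\eta_tx\big\rangle+\big\langle K(\eta_ty,\eta_tx),\dot\eta_ty\big\rangle\,dt .$$
We will define a number $\mathcal F(\eta)$ with three properties:
\begin{enumerate}
\item[(a)] $\mathcal F(\eta)$ depends only on the endpoint of $\eta$ in $\Diff(M)$;
\item[(b)] $\mathcal F(\eta)\le\big((1+\varepsilon/2)\sqrt{2\pi}+C\rho\big)\|W\|\,\len(\eta)$, with $C$ independent of $\rho$, $\theta$ and $\eta$;
\item[(c)] for the path $t\mapsto\tau_{tN\theta}$, we have $\mathcal F=N\|W\|^2+O(1)$ as $N\to\infty$.
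\end{enumerate}
These imply the theorem. Indeed, if $\eta$ ends at $\tau_\theta$, then the concatenation of $N$ right translates of $\eta$ ends at $\tau_{N\theta}$ and has length $N\len(\eta)$. Applying (a)--(c) and letting $N\to\infty$ gives $\len(\eta)\ge(1-\varepsilon)\|\theta\|$ for small $\rho$.

\textbf{Case 1: $S\subset\C$.} Set $\mathcal F(\eta)=\iint Ww_\eta$. Here $w_\eta$ is the change in the argument of $\eta_tx-\eta_ty$. The lift of a path commutes with all deck transformations. Hence the lifted endpoints of two paths with the same endpoint differ by a central deck transformation, which is a translation in genus one and the identity in higher genus. So \eqref{eq:constant} holds, and (a) follows from $\iint W=0$.

Property (b) follows from Lemma~\ref{lem:local} as in \eqref{eq:rate}, since $\eta_t(B)$ has area $\pi\rho^2$ and projects injectively to $M$.

For (c), write $x-y=x(1-y/x)$ when $|y|\le|x|$. This shows that along the planar twist the winding angle differs from $NW_\theta$ by at most $\pi$. For small $\rho$, the change from the chart $\Phi$ to the conformal coordinate is $C^1$-close to a complex linear map, so it alters every winding angle by at most $\pi$.

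\textbf{Case 2: $S$ is the sphere.} Fix a round disc in a conformal coordinate centered at $\Phi(0)$, and let $P$ be its complement. For small $\rho$ this disc contains $B$. Let $\bar w_\eta(x)$ be the mean of $w_\eta(x,p)$ over $p\in P$, and set
$$\mathcal F(\eta)=\iint W(x,y)\big(w_\eta(x,y)-\bar w_\eta(x)-\bar w_\eta(y)\big)\,dx\,dy .$$
We use cross-ratios, as in \cite{BS}. The modulus of a cross-ratio is unchanged if Euclidean distances are replaced by chordal ones. Hence, for four distinct points,
$$w_\eta(x,y)+w_\eta(p,q)-w_\eta(x,p)-w_\eta(y,q)$$
is the change along $\eta$ in the argument of $\frac{(x-y)(p-q)}{(x-p)(y-q)}$. For two paths with the same endpoint, these changes differ by a constant, because the space of such quadruples is connected. Multiply by $W(x,y)$, integrate, and average over $p,q\in P$. The constant and the term $w_\eta(p,q)$ drop out since $\iint W=0$, which proves (a).

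Along the twist, $p$ and $q$ are fixed, and the arguments of $x-p$ and $y-q$ change by at most $\pi$. So (c) follows as in Case 1.

For (b), the first term of $\mathcal F$ is again bounded by Lemma~\ref{lem:local}. Let $m_t(x)=\int|W_t(x,y)|\,dy$, where $W_t$ is the transported kernel. The other two terms are at most
$$C\int_0^1\!\!\iint_{S\times S}m_t(x)\,\frac{|u_t(x)|+|u_t(p)|}{\chi(x,p)}\,dx\,dp\,dt\le C\int_0^1\|m_t\|_{L^2}\|u_t\|_{L^2}\,dt\le C\rho\,\|W\|\,\len(\eta),$$
by Schur's test, since $\int_S\chi(x,p)^{-1}dp$ is bounded.
\end{proof}

\subsection{Conjugate points on the round sphere}\label{sec:round}

On the round sphere we can take $\Phi$ to be the azimuthal equal-area chart. The twists in Theorem~\ref{thm:closed} are then zonal Euler flows, and no segment of them, however long, can be shortened by more than an arbitrarily small fraction. There is an infinitesimal counterpart to this near-minimality.

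Identify the Lie algebra of $\Diff(S^2)$ with the stream functions of mean zero on the unit sphere. Consider the right-invariant metrics $\langle\psi,\Lambda\psi\rangle_{L^2}$, where $\Lambda$ acts by a scalar $\lambda_\ell>0$ on the spherical harmonics of degree $\ell$. The kinetic energy metric has $\lambda_\ell=\ell(\ell+1)$.

\begin{proposition}\label{prop:sphere}
Fix $N\ge2$. Let $\lambda_N=N(N+1)-2$, and let $\lambda_\ell=\ell(\ell+1)$ for $\ell\ne N$. Then the steady geodesic whose stream function is the Legendre polynomial $P_N(z)$ has no conjugate points: no nonzero Jacobi field along it vanishes twice.
\end{proposition}

\begin{proof}
Use the height $z$ and the longitude $\varphi$ as coordinates, oriented so that the velocity field is $A=\Omega(z)\partial_\varphi$ with $\Omega=P_N'$. Linearizing the flow equation and the Euler--Arnold equation gives the Jacobi equations
\begin{equation}\label{eq:jacobi}
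g=(\partial_t+A)f,\qquad(\partial_t+A)\Lambda g=\lambda_NAg .
\end{equation}
The index form (compare \cite[Lemma 3.1]{LLP}) is
$$\mathcal I(f_1,f_2)=\int_\R\langle\Lambda g_1,g_2\rangle-\lambda_N\langle g_1,Af_2\rangle\,dt,\qquad g_i=(\partial_t+A)f_i .$$
It is symmetric on fields with compact support in time, since $A$ and $\partial_t+A$ are skew and commute. We claim that it is nonnegative.

Take Fourier transforms in $t$ and $\varphi$, and consider a mode $f(z)e^{i(m\varphi-ct)}$. For $m=0$ the second term vanishes and there is nothing to prove. For $m\ne0$, put
$$h=1-z^2,\qquad\sigma=m\Omega-c,\qquad f=\sqrt h\,\xi,\qquad\text{so that}\quad g=i\sqrt h\,\sigma\xi .$$
We have $\Lambda\ge-\Delta-2$, and $\sqrt h\,e^{i\varphi}$ is in the kernel of $\Delta+2$. Integrating by parts, and dropping the common factor $2\pi$, we get
$$\langle\Lambda g,g\rangle\ge\int_{-1}^1h|g'|^2+\Big(\frac{m^2}{h}-2\Big)|g|^2\,dz=\int_{-1}^1h^2|(\sigma\xi)'|^2+(m^2-1)\sigma^2|\xi|^2\,dz .$$
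Differentiating Legendre's equation gives $(h^2\Omega')'=-\lambda_Nh\Omega$. Therefore
$$-\lambda_N\langle g,Af\rangle=-\lambda_N\int_{-1}^1\sigma\,m\Omega\,h|\xi|^2\,dz=\int_{-1}^1\sigma(h^2\sigma')'|\xi|^2\,dz .$$
We add these and integrate by parts once more, as in Howard's proof of the semicircle theorem \cite{Howard}. The mode contributes at least
$$\int_{-1}^1\sigma^2\big(h^2|\xi'|^2+(m^2-1)|\xi|^2\big)\,dz\ge0 .$$
The boundary terms vanish because $\xi$ and $h\xi'$ are bounded for smooth fields. The claim extends to Sobolev fields by approximation.

Now let $f$ be a Jacobi field with $f(0)=f(T)=0$, extended by zero outside $[0,T]$. By \eqref{eq:jacobi},
$$\mathcal I(f,f_2)=\langle\Lambda g(T),f_2(T)\rangle-\langle\Lambda g(0),f_2(0)\rangle$$
for every $f_2$. In particular $\mathcal I(f,f)=0$. Since $\mathcal I$ is nonnegative, it follows that $\mathcal I(f,f_2)=0$ for every $f_2$, so $g(0)=0$. Uniqueness for \eqref{eq:jacobi} gives $f\equiv0$.
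\end{proof}

\section{Conclusion \& Outlook}

On a disc or an annulus, a circular flow can stop minimizing only by being exchanged for another circular flow that differs from it by full rigid rotations. When the angular momentum vanishes this exchange never helps, and the flow is a line. Such lines exist in every flat domain considered here, in contrast with compact Lie groups and with the three-dimensional cube.

It is natural to ask for a converse: whether every smooth, compactly supported line in the plane is built from nested circular vortices. The equality cases of \eqref{eq:bessel} and \eqref{eq:three} suggest a starting point.

On the round sphere, Theorem~\ref{thm:closed} and Proposition~\ref{prop:sphere} each leave an arbitrarily small gap. The proposition shows that a positive answer to the question of \cite{LLP} cannot persist under all small rotation-invariant perturbations of the metric. Whether the unperturbed group $\Diff(S^2)$ has a smooth line, or even a nonconstant geodesic without conjugate points, remains open.

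\end{document}
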